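# Exact simulation of the drawdown and its duration in Lévy models

Claude

*Autonomous unpublished manuscript*

**Abstract.** González Cázares and Mijatović approximate the joint law of a Lévy process, its supremum and the time of the supremum. Their bias decays polynomially in the cost, and their Monte Carlo complexity can be as large as $\epsilon^{-6}$. We sample this law exactly, in finite expected time, for every Lévy process with a Gaussian part and Blumenthal–Getoor index below 2. We do the same for a large class of pure-jump processes, including the CGMY, NIG and Meixner models. For an arbitrary Lévy measure of index below 2, we obtain unbiased estimators of complexity $\epsilon^{-2}$ for Lipschitz payoffs and for barrier payoffs at regular levels. We also sharpen their error bounds for the Gaussian approximation itself.

## 1. Results

Let $X$ be a real Lévy process with triplet $(\sigma^2,\nu,b)$ for the cutoff $1_{(-1,1)}$. Write
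$$\bar\nu(r)=\nu(|x|\ge r),\qquad \bar\sigma_r^2=\int_{|x|<r}x^2\nu(dx),\qquad b_r=b-\int_{r\le|x|<1}x\,\nu(dx).$$
After rescaling time, the horizon is 1. We study $\chi=(X_1,\bar X_1,\tau)$, where $\bar X_1=\sup_{t\le1}X_t$ and $\tau$ is the first time the supremum is reached. For the infimum, replace $X$ by $-X$.

We use two conditions from [1], for $q,\delta\in(0,2)$, constants $c\ge1$, $c'>0$, and all $r\in(0,1]$:
$$\textbf{(Q)}\ \ \bar\nu(r)\le c\,r^{-q},\qquad\qquad \textbf{(O)}\ \ \bar\sigma_r^2\ge c'r^{2-\delta}.$$
Condition (Q) holds for some $q<2$ exactly when the Blumenthal–Getoor index is below 2. Together the two conditions force $\delta\le q$. In the usual stable-like models, $\delta=q$.

**Cost model.** As in [1], we compute with real numbers. The following have unit cost:

- elementary operations and evaluations of the payoff;
- uniform, normal, Poisson and binomial variates (see [15, Ch. X]);
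- a draw from $\nu$ conditioned on $\{|x|\ge r\}$;
- evaluation of $\bar\nu(r)$ and $\bar\sigma_r$, and of $\nu(I)$ and $\int_Ix\,\nu(dx)$ for bounded intervals $I$ away from 0.

Compared with [1], we add binomial variates and treat positive and negative jumps separately. The algorithms may use the constants in the hypotheses.

### Previous results

The paper [1] replaces the jumps smaller than $\kappa$ by a Brownian motion, following [17]. The resulting process $X^{(\kappa)}$ costs $O(\kappa^{-q})$ per sample. For $\sigma=0$, Theorem 3 of [1] bounds the $L^1$ error by $O(\kappa\log(1/\kappa))$ for $(X_1,\bar X_1)$. Under (O), it bounds the error for $\tau$ by $O(\kappa^{\max\{\delta/2,\min\{2/3,\delta\}\}})$, with a logarithm at $\delta=2/3$.

Theorem 22 of [1] then bounds the cost of reaching root-mean-square error $\epsilon$. For example, when $\sigma=0$ and $\delta=q\in[4/3,2)$, the powers of $1/\epsilon$ are as follows.

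| Payoff | [1] | This paper |
|---|---|---|
| (locally) Lipschitz in $(X_1,\bar X_1)$ | $2q$ | 2 |
| barrier, with the distribution function of $\bar X_1$ Lipschitz at the barrier | $2q+1$ | 2 |
| Lipschitz in $\tau$ | $9/2-1/q$ | 2 |
| digital in $\tau$ | $13/2-1/q$ | 2 |

The power 2 was known when the increments of $X$ can be sampled [2], or can be sampled after an exponential change of measure [3]. The latter covers tempered stable processes. Other multilevel couplings for general Lévy measures appear in [8, 9]. To my knowledge they do not reach the power 2 for all indices below 2.

Exact sampling was known for jump diffusions, for the supremum alone of a strictly stable process [4], and for first-passage events of certain bounded-variation processes [6]. Approximations with almost sure error bounds were known for stable processes [5]. Grabchak [7] recently gave an exact sampler for infinite-variation tempered stable increments. Both [1] and [3] describe exact simulation of the drawdown as out of reach. According to [1], no two components of $\chi$ could be sampled jointly, even for stable processes.

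### New results

**Condition (E).** Condition (Q) holds, and either $\sigma>0$, or all of the following hold: $\sigma=0$; for some $c_0>0$ and $r_0\in(0,1]$,
$$\nu(dx)\ge c_0|x|^{-1-q}dx\quad\text{on }(0,r_0)\text{ or on }(-r_0,0);\tag{1}$$
and one of (a)–(c) is satisfied:

- (a) $q>1$;
- (b) (1) holds on both intervals, and $|b_r|\le Cr^{1-q}$ for $r\le1$;
- (c) $q<1$, and the drift $b_0=b-\int_{|x|<1}x\,\nu(dx)$ is nonzero.

**Theorem 1 (exact simulation).** *Under (E), there is an algorithm of finite expected cost whose output has exactly the law of $\chi$.*

When $\sigma>0$, no regularity of $\nu$ is needed. The pure-jump examples include CGMY with $0<Y<2$, NIG and Meixner, all with arbitrary drift. They also include every non-monotone stable process except the asymmetric 1-stable ones.

The next result needs no density bound. Put
$$\theta=\frac{2q}{2+q}<1,\qquad \theta'=\frac{2(q/\delta-1)}{2+q}.$$
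A *certified sampler* for a random variable $Y$ is an algorithm on the same probability space as $Y$. Given the tolerances $\epsilon=1,\frac12,\frac14,\dots$ in turn, it returns values that are almost surely within $\epsilon$ of $Y$. This is $\epsilon$-strong simulation in the sense of [16]. Its *cost to tolerance $\epsilon$* is the total cost until a tolerance at most $\epsilon$ has been answered.

**Theorem 2 (arbitrary Lévy measures).** *Let $\sigma=0$, assume (Q), and let $\eta>0$. Then $(X_1,\bar X_1)$ has a certified sampler with expected cost $O(\epsilon^{-\theta-\eta})$. Under (O), $\chi$ has one with expected cost $O(\epsilon^{-\max\{\theta,\theta'\}-\eta})$.*

In [1], the cost of $L^1$ error $\epsilon$ for $(X_1,\bar X_1)$ is $\epsilon^{-q}$, up to logarithms.

**Theorem 3 (complexity).** *Let $Ef(\chi)^2<\infty$ and $\eta>0$. Then $Ef(\chi)$ can be estimated with root-mean-square error $\epsilon$ at the following expected costs.*

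1. *Under (E), the cost is $O(\epsilon^{-2})$, with no bias and no regularity assumption on $f$.*
2. *Let $\sigma=0$ and assume (Q). If $f$ does not depend on $\tau$, put $\Theta=\theta$. Otherwise assume (O) and put $\Theta=\max\{\theta,\theta'\}$. Let $\omega(h)=\sup_{|z-\chi|_\infty\le h}|f(z)-f(\chi)|$, and suppose that for some $\rho\in(0,2]$,*
$$E\omega(h)^2\le Ch^\rho,\qquad E\omega(h)\le Ch^{\rho\wedge1}\qquad(h\le1).$$
*If $\rho>\Theta$, the cost is $O(\epsilon^{-2})$, with no bias. Otherwise it is $O(\epsilon^{-2-(\Theta-\rho)/(\rho\wedge1)-\eta})$.*
3. *For every Lévy process, including those of index 2, the cost is $O(\epsilon^{-2-\eta})$ if $f$ is a Lipschitz function of $(X_1,\bar X_1)$.*

The payoffs of [1] fall under part 2:

- Lipschitz payoffs have $\rho=2$. So do the locally Lipschitz ones, if $\int_1^\infty e^{2x}\nu(dx)<\infty$.
- Barrier payoffs have exponent $\rho\le1$ if the distribution function of $\bar X_1$ is $\rho$-Hölder at the barrier.
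- Digital payoffs in $\tau$ have $\rho=1$, since $\tau$ has a locally bounded density on $(0,1)$ [1, Lemma 15].

Since $\theta<1$, and $\theta'=0$ when $\delta=q$, the last column of the table holds for all $q<2$.

**Theorem 4 (Gaussian approximation).** *Let $\sigma=0$, assume (O), and use the coupling of [1, Theorem 3]. As $\kappa\to0$,*
$$E|\tau-\tau^{(\kappa)}|=O(\kappa^{\min\{\delta,1\}}),$$
*with an extra factor $\log(1/\kappa)$ if $\delta=1$. If (Q) also holds with $q=\delta$, then*
$$E|\tau-\tau^{(\kappa)}|=O(\kappa^{\min\{\delta,3-\delta\}}),\qquad E\max\{|X_1-X_1^{(\kappa)}|,|\bar X_1-\bar X_1^{(\kappa)}|\}=O(\kappa),$$
*with an extra logarithm in the first bound if $\delta=3/2$. The rate $\kappa$ cannot be improved in general, under any coupling.*

Theorem 1 does not cover index 2, variance gamma processes, or pure-jump processes with singular Lévy measure. The constants are not optimised, and the algorithms have not been implemented.

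### Method

Let $L_0=1$, let $L_k/L_{k-1}$ be independent uniforms, and put $\ell_k=L_{k-1}-L_k$. Given these lengths, let $\xi_k$ be independent with the law of $X_{\ell_k}$. The stick-breaking representation ([10], [2], [11, Theorem 1]) states that
$$\chi\overset d=\sum_{k\ge1}\big(\xi_k,\ \xi_k^+,\ \ell_k1_{\{\xi_k>0\}}\big).\tag{2}$$

The main idea is to sample only the numbers of jumps in dyadic bins of jump size. This lowers the cost exponent to $\theta<1$. With an exponent below 1, a certified approximation can be rounded to an exact sample in finite expected time.

The almost sure bounds use a variant of the record-breaker method of [12]. The rounding is Wilson's multishift coupler [13]. The debiasing in Theorem 3 is that of McLeish and of Rhee and Glynn [14].

Throughout, each step of an algorithm has its own independent source of randomness. All random variables are therefore defined whether or not they are ever computed.

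## 2. Three tools

Call a nonnegative random variable *tame* if all its moments are finite. Call a nonnegative sequence $(Z_k)$ *tame* if $\|Z_k\|_v\le C_vk^A$ for some $A$ and all $v<\infty$.

**Lemma 5.** *Let $N$ be a tame integer. If $\|Z_k\|_v\le Ck^A$ for one $v>1$, then $E\sum_{k\le N}Z_k<\infty$. If $(Z_k)$ is tame, so is $\sum_{k\le N}Z_k$. No independence is needed.*

*Proof.* Apply Hölder's inequality to $Z_k1_{\{N\ge k\}}$. The probabilities $P(N\ge k)$ decay faster than any power. ∎

A *flag of level $m\ge1$* carries a Poisson number of *marks*, with mean $e^{-m}$. It is *raised* if it has a mark. This happens with probability $\pi=1-\exp(-e^{-m})\ge e^{-m}/2$.

**Lemma 6 (flags).** *Let $P$ be a law, $D$ a real statistic, and $s>0$. Suppose that $\phi_\pm=\int e^{\pm sD}dP$ are known and at most $e$. Suppose we can draw from $P$ and from $P_\pm=e^{\pm sD}P/\phi_\pm$. Given an independent flag of level $m$, we can produce a sample of law $P$ such that*
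$$|D|\le u:=(m+3)/s\quad\text{whenever the flag is not raised.}$$
*Conditionally on the flag, the number of draws is stochastically at most one plus a geometric variable of parameter $1/2$.*

*Proof.* If the flag is raised, choose a sign $\pm$ by a fair coin and draw from $P_\pm$. Return this draw with probability
$$(2/\pi)\,\phi_\pm e^{\mp sD}1_{\{\pm D>u\}}\le4e^{-2}<1.$$
In all other cases, draw from $P$ until $|D|\le u$.

The first stage returns the subprobability measure $1_{\{|D|>u\}}P$. The remaining mass $P(|D|\le u)$ receives the law $P(\,\cdot\mid|D|\le u)$. So the output has law $P$. Finally, $P(|D|>u)\le2e^{-m-2}<1/2$. ∎

The flags can be drawn before the variables they control. We use two special cases.

- For $N\sim\mathrm{Poi}(\lambda)$ with $\lambda'\ge\max\{\lambda,1\}$, take $D=N-\lambda$ and $s=\lambda'^{-1/2}$. Then $\log\phi_\pm\le\lambda s^2\le1$. Without a mark, $|N-\lambda|\le(m+3)\sqrt{\lambda'}$, so $N\le(m+4)\lambda'$.
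- If $D$ is a Gamma(3) variable, or the sum of two independent Gamma(3/2) variables, take $s=1/4$. Then $\phi_\pm\le(4/3)^3<e$. Without a mark, $D\le4(m+3)$.

The tilted laws are again Poisson or gamma.

**Lemma 7 (rounding [13]).** *Let $Y$ and $w>0$ be measurable with respect to a $\sigma$-field $\mathcal H$. Let $U'$ be uniform on $(0,1)$ and independent of $\mathcal H$, and let $U$ be the fractional part of $U'-Y/w$. Then $U$ is uniform and independent of $\mathcal H$, and*
$$Y+wU=w\big(U'+\lceil Y/w-U'\rceil\big).$$
*If $w$ is known, a certified sampler for $Y$ determines $Y+wU$ exactly once its tolerance is below $\frac w2\operatorname{dist}(U,\mathbb Z)$.*

*Proof.* The uniform law is invariant under shifts modulo 1, and the identity is immediate. Refine until the certified interval for $Y/w-U'$ contains no integer. The ceiling is then known. ∎

## 3. Small jumps

**Proposition 8.** *Let $\mu$ be a measure on $(0,1)$ with $\mu([r,1))\le r^{-q}$, whose masses and first moments on intervals are available at unit cost. Let $M$ be the compensated sum of a Poisson process with intensity $\mu$. Fix $p\in(\theta,1)$ and an integer $n\ge1$.*

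*There is a certified sampler for $M$ which starts by drawing a Poisson family of marks, of total mean at most $e^{-n}$, and which has the following properties.*

1. *If there are no marks, then $|M|\le Cn^2$.*
2. *For all $\epsilon\le1$ simultaneously, the cost to tolerance $\epsilon$ is at most $F+Gn^2\epsilon^{-p}$, where $\|F\|_{4/3}\le C$ and $\|G\|_v\le C_v$ for all $v<\infty$.*

*The constants do not depend on $\mu$ or $n$.*

*Proof.* **Construction.** For $j\ge1$, let $S_j=[2^{-j},2^{1-j})$ be the $j$th shell, so that $\mu(S_j)\le2^{qj}$. Its bins of depth $k\ge0$ are its $2^k$ dyadic subintervals. For a bin $I$, let $N_I$ be its number of Poisson points and $x_I$ its $\mu$-barycentre. Put
$$Z_{j,k}=\sum_{I\text{ of depth }k}N_Ix_I-\int_{S_j}x\,\mu(dx).$$
Then $Z_j=\lim_kZ_{j,k}$ is the compensated sum over $S_j$, and $M=\sum_jZ_j$.

Step $(j,0)$ draws $N_j=N_{S_j}$. For $k\ge1$, step $(j,k)$ splits the count of each occupied bin of depth $k-1$ binomially between its two halves. We perform step $(j,k)$ through Lemma 6, with an independent flag of level $n+j+k$, so the counts have the correct joint law. The marks have total mean $e^{-n}\sum_{j,k}e^{-j-k}\le e^{-n}$. Their indices are geometric, so we can draw all of them first.

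For step $(j,0)$, use the Poisson case with $\lambda'=2^{qj}$.

For $k\ge1$ and $N_j\ge1$, take $D=Z_{j,k}-Z_{j,k-1}$. Given the earlier counts, $D$ is a sum of $N_j$ independent centred variables, each with range at most $2^{1-j-k}$. Hoeffding's lemma gives $\phi_\pm\le e^{1/2}$ for $s=2^{j+k}/\sqrt{N_j}$. The tilted laws are products of binomial laws, and $\phi_\pm$ are products over the occupied bins. So this step costs at most $CT_{j,k}\min\{N_j,2^k\}$, where $T_{j,k}$ is the number of draws in Lemma 6.

**Error bounds.** If no flag $(j,k)$ with $k>K$ is raised, then
$$|Z_j-Z_{j,K}|\le\sum_{k>K}(n+j+k+3)2^{-j-k}\sqrt{N_j}=(n+j+K+5)2^{-j-K}\sqrt{N_j}=:e_{j,K}.$$
If shell $j$ has no raised flag, then $N_j\le(n+j+4)2^{qj}$ and
$$|Z_j|\le|Z_{j,0}|+e_{j,0}\le2(n+j+5)^{3/2}2^{-(1-q/2)j}\le\frac{C_qn^22^{-(2-q)j/4}}{2j^2}.$$
Summing over $j$ proves part 1.

For tolerance $\epsilon$, open shell $j$ if it has a raised flag or if $C_qn^22^{-(2-q)j/4}>\epsilon$. Refine each open shell until its depth $K$ has reached all its raised flags and $e_{j,K}\le\epsilon/(2j^2)$. Return the sum of these $Z_{j,K}$. The error is at most $\sum_j\epsilon/(2j^2)<\epsilon$.

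**Cost.** Let $F$ be the cost of the steps forced by raised flags. A flag $(j,k)$ forces a cost of at most $C\sum_{i\le k}T_{j,i}2^i$. Since $e^{3/4}>2$,
$$\|F\|_{4/3}\le C\sum_{j,k}2^ke^{-3(j+k)/4}<\infty.$$

Any other step $(j,k)$ with $k\ge1$ is executed only if $e_{j,k-1}>\epsilon/(2j^2)$. The indicator of this event is at most $(Cnj^3k\,2^{-j-k}\sqrt{N_j}/\epsilon)^p$.

The condition $p>\theta$ says that $q(1-p/2)<p$. So we can choose $g\in(0,p)$ with $q(1-g+p/2)<p$. Since $\min\{N_j,2^k\}\le N_j^{1-g}2^{gk}$, these steps cost at most
$$C(n/\epsilon)^p\sum_{j,k\ge1}T_{j,k}\,(j^3k)^p\,2^{-pj}\,2^{-(p-g)k}N_j^{1-g+p/2}.$$
We have $\|N_j\|_v\le C_v2^{qj}$ and $\|T_{j,k}\|_v\le C_v$. By the Minkowski and Cauchy–Schwarz inequalities, the sum is bounded in every $L^v$.

Finally, there are $O(\log(2/\epsilon))$ requests. Each visits the marked shells and $O(\log(2n/\epsilon))$ others. This work, including the steps $(j,0)$, is absorbed in $Gn^2\epsilon^{-p}$. ∎

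## 4. Increments

Put $(\gamma,\gamma',b_*)=(\frac14,\frac13,0)$, except in case (c) of (E). In that case choose $1<\gamma<\gamma'<1/q$ and put $b_*=b_0$. Under (E), put $\alpha=2$ if $\sigma>0$, and $\alpha=q$ otherwise.

**Proposition 9.** *Assume (Q). Let $p\in(\theta,1)$, $t\in(0,1]$ and $n=1+\lceil\log(1/t)\rceil$.*

1. *If $\sigma=0$, then $X_t$ has a certified sampler whose cost to tolerance $\epsilon$ is at most*
$$F+Gn^2\big(1+(t^{1/q}/\epsilon)^p\big),\tag{3}$$
*with $F,G$ as in Proposition 8.*
2. *Under (E), we can compute exactly a pair $(R,w)$ such that $R+wU\overset d=X_t$ for an independent uniform $U$, and $E[1/w]\le Ct^{-1/\alpha}$. For some $v>1$, the cost has $L^v$ norm at most $Cn^2$.*

*Both samplers start by drawing a Poisson family of marks, with computable total mean $\Lambda(t)\le Ct^{1-q\gamma'}$. If there are no marks, then*
$$|X_t-b_*t|\le Ct^\gamma.\tag{4}$$
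*In part 2 this holds for every value of $U$. The constants do not depend on $t$.*

*Proof.* Put $r=t^{1/q}$ and $a=(ct)^{1/q}\ge r$. The Lévy–Itô decomposition gives
$$X_t=tb_r+\sigma W_t+J+a(M^+-M^-).\tag{5}$$
Here $W$ is a Brownian motion and $J$ is the sum of the jumps of modulus at least $r$. The variables $M^\pm$ are the compensated sums of the moduli of the smaller positive and negative jumps, divided by $a$. By (Q), their intensities satisfy the hypothesis of Proposition 8. We apply it with the given $n$.

To sample $J$, count each jump of modulus at least $t^{\gamma'}$ as a mark. These marks have mean at most $ct^{1-q\gamma'}$. For the other jumps in $J$, draw a $\mathrm{Poi}(t\bar\nu(r))$ count through Lemma 6 at level $n$; its mean is at most $c$. Draw that many jumps of modulus at least $r$, and discard those of modulus at least $t^{\gamma'}$.

Since $e^{-n}\le t$, the bound on $\Lambda(t)$ follows. Without marks, $|J|\le Cnt^{\gamma'}$ and $a|M^\pm|\le Cn^2t^{1/q}$. For the drift,
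$$t|b_r|\le t|b|+tr^{-q/2}\int_{|x|<1}|x|^{1+q/2}\nu(dx)\le Ct^{1/2}.$$
In case (c) we use instead $t|b_r-b_0|\le t\int_{|x|<r}|x|\,\nu(dx)\le Ct^{1/q}$. This proves part 1, including (4).

For part 2, we first obtain a representation
$$X_t\overset d=Y+w_1U_1+w_2U_2,\qquad E[1/w_i]\le Ct^{-1/\alpha}.\tag{6}$$
Here the $w_i$ are known exactly, $Y$ has a certified sampler satisfying (3), and $U_1,U_2$ are uniforms independent of each other and of all the rest.

*The case $\sigma>0$.* Draw independent Gamma(3/2) variables $\Gamma_1,\Gamma_2$ through Lemma 6 at level $n$, and put $w_i=2\sigma\sqrt{t\Gamma_i}$. A standard normal variable is the norm of a three-dimensional Gaussian vector times an independent uniform on $(-1,1)$. Hence $\sum_iw_i(U_i-\frac12)\sim N(0,\sigma^2t)$, which gives (6). Without marks, $w_i\le C\sqrt{nt}$, so (4) holds.

*The case $\sigma=0$.* By symmetry, suppose that (1) holds on $(0,r_0)$. In units of $r$, the positive jumps smaller than $r$ contain an independent Poisson component with intensity $c_0z^{-1-q}dz$ on $(0,r_0)$. Its third largest point $z_3$ is determined by
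$$\int_{z_3}^{r_0}c_0z^{-1-q}dz=\Gamma,\qquad\Gamma\sim\mathrm{Gamma}(3).$$
Draw $\Gamma$ through Lemma 6 at level $n$.

Given $\Gamma$, the two larger points, in random order, are independent with the decreasing density $\varphi(z)=c_0z^{-1-q}/\Gamma$ on $(z_3,r_0)$. This density is a mixture of uniform densities. Indeed, let $z\sim\varphi$, let $U'$ be uniform, and put $y=\min\{r_0,zU'^{-1/(1+q)}\}$. Given $y$, the point $z$ is uniform on $(z_3,y)$.

Draw two independent copies $y_1,y_2$, and put $w_i=r(y_i-z_3)$. The two jumps can then be written as $rz_3+w_iU_i$. Moreover,
$$E[r/w_i]=E\varphi(z_3+)\le CE\big[(1+\Gamma)^{1+1/q}/\Gamma\big]<\infty.$$

Given $\Gamma$, the remaining positive small jumps form a Poisson process. Its intensity is $t\nu|_{(0,r)}$ minus the power-law component on $(rz_3,rr_0)$. Proposition 8 applies to it with the same constants. The removed part of the compensator is $r\int_{z_3}^{r_0}c_0z^{-q}dz\le r\Gamma$, and the three removed jumps are each at most $r$. This gives (6) and (4).

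*Rounding.* In both cases, use Lemma 7 to compute $R=Y+w_1U_1$ exactly, and put $w=w_2$. The cost is bounded by (3) with $\epsilon=w_1\Delta/4$, where $\Delta$ is uniform on $(0,\frac12)$ and independent of $w_1$. Since $E[t^{1/q}/w_1]\le C$, the variable $t^{1/q}/(w_1\Delta)$ has bounded moments of every order below 1. Hölder's inequality gives the cost bound for $1<v<\min\{4/3,1/p\}$. ∎

Part 2 also shows that, under (E),
$$X_t\text{ has a density bounded by }Ct^{-1/\alpha}.\tag{7}$$

## 5. Infinitely many increments

Consider lengths $t_{k,i}\in[0,2^{-i}L_{k-1}]$, for $k\ge1$ and $i\ge0$. Suppose that $t_{k,i}$ is computable at unit cost from $L_0,\dots,L_{2k}$ and independent auxiliary uniforms. Given the lengths, let $\zeta_{k,i}\sim X_{t_{k,i}}$ be produced by independent copies of one of the samplers in Proposition 9. A zero length gives a zero increment.

**Lemma 10.** *At finite expected cost, we can draw the marks of all these samplers and find a tame integer $N_0\ge2$ with the following properties. No sampler with $\max\{k,i\}>N_0$ has a mark, and for all $N\ge N_0$,*
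$$L_N+\sum_{\max\{k,i\}>N}|\zeta_{k,i}|\le B(N):=C_1e^{-c_1\sqrt N}.\tag{8}$$
*Here $C_1,c_1>0$ are known constants. Generating $L_0,\dots,L_k$ has a cost of norm $O(k)$ in every $L^v$.*

*Proof.* The points $-\log L_k$, $k\ge1$, form a unit-rate Poisson process. Draw its count in $(m-1,m]$ through Lemma 6 at level $m$, and place the points uniformly. Draw the flags and the marked windows at once, and the other windows on demand. This gives the stated cost.

Let $K_*$ be the total count in the marked windows. It is tame, because $\|K_*\|_v\le C_v\sum_me^{-m/(2v)}$. For $k\ge1$ and $x=\lceil-\log L_k\rceil$, we have $k\le K_*+\sum_{m\le x}(m+4)\le K_*+5x^2$. Therefore
$$L_k\le\exp\Big(1-\sqrt{(k-K_*)^+/5}\Big).\tag{9}$$

Put $\lambda=1-q\gamma'>0$. By (9),
$$\Lambda(t_{k,i})\le C(K_*+1)^3\,2^{-\lambda i}\big(k^{-2}-(k+1)^{-2}\big)=:\bar\Lambda_{k,i}.$$
Draw a Poisson family of proposals with means $\bar\Lambda_{k,i}$. Their number is tame. Each has a geometric index $i$ and an index $k=\lfloor U^{-1/2}\rfloor$, with $U$ uniform. Keep a proposal with probability $\Lambda(t_{k,i})/\bar\Lambda_{k,i}$, and then draw which kind of mark it is.

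Given the lengths, this thinning produces marks with the correct law. Testing a proposal requires $L_0,\dots,L_{2k}$. Since $E\lfloor U^{-1/2}\rfloor<\infty$, the expected total cost is finite by Cauchy–Schwarz.

Let $N_0$ be the maximum of $2K_*+2$ and all indices of retained marks. The expected number of marks at $(k,i)$ is at most $C2^{-\lambda i}(1+\lambda)^{-k}$, so $N_0$ is tame. If $\max\{k,i\}>N_0$, then (4) gives $|\zeta_{k,i}|\le C(2^{-i}L_{k-1})^{1/4}$. For $k>N_0$, (9) gives $L_{k-1}\le\exp(1-\sqrt{k/10})$. Summing proves (8). ∎

## 6. Proof of Theorem 1

We use the samplers of Proposition 9(2). The sequence $\log(1/\ell_k)$ is tame, since its $k$th term has a Gamma($k$) law.

For any sequence of lengths $t$ with $\log(1/t)$ tame, Proposition 9 and (7) give three facts:

- the corresponding sequence $\log^+(1/w)$ is tame;
- the sequence $\log^+(1/|X_t|)$ is tame;
- the sampling costs have polynomially bounded $L^v$ norms, for some $v>1$.

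By Lemma 5, it thus suffices to compute (2) exactly while using increments only up to a tame index.

### 6.1. Case (c): nonzero drift

Apply Lemma 10 with $t_{k,0}=\ell_k$ and all other lengths zero. Then $\xi_k=R_k+w_kU_k$.

Since $\gamma>1$, (4) and (8) give a known constant $N'$ with the following property. For $N=\max\{N_0,N'\}$, every $\xi_k$ with $k>N$ has the sign of $b_0$.

Compute $\xi_1,\dots,\xi_N$ exactly. Write $\sum_k\xi_k=Y+w_{N+1}U_{N+1}$. By (8), truncation gives a certified sampler for $Y$. So Lemma 7 computes $X_1=\sum_k\xi_k$ exactly. Then
$$\tau=\sum_{k\le N}\ell_k1_{\{\xi_k>0\}}+L_N1_{\{b_0>0\}},\qquad
\bar X_1=\begin{cases}\sum_{k\le N}\xi_k^+,&b_0<0,\\ X_1+\sum_{k\le N}\xi_k^-,&b_0>0.\end{cases}$$
The tolerance $\epsilon$ required for the rounding has $\log^+(1/\epsilon)$ tame. By (8), the truncation level is tame.

### 6.2. The remaining cases

Here all three coordinates must be rounded. We will find one positive stick and one negative stick whose heights and common endpoint can be moved without changing their signs.

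**Step 1: both signs occur.** There are $c_2,t_0>0$ such that
$$P(X_t>t^{1/\alpha})\ge c_2,\qquad P(X_t<-t^{1/\alpha})\ge c_2\qquad(t\le t_0).\tag{10}$$
If $\sigma>0$, this follows from $X_t/\sqrt t\Rightarrow N(0,\sigma^2)$.

In cases (a) and (b) we have $|b_r|\le Cr^{1-q}$; in (a) this follows from (Q). Divide (5) by $r=t^{1/q}$. The drift term is bounded, and the compensated sums have bounded variance. The term $J/r$ has at most $c$ jumps on average, of which at most $cK^{-q}+ct$ on average exceed $K$ in modulus. So $X_t/t^{1/q}$ is tight as $t\to0$.

Every limit law is infinitely divisible. Its Lévy measure dominates $c_0|x|^{-1-q}dx$ on one half-line in case (a), and on both in case (b) [18, Theorem 8.7]. It therefore has infinite variation or jumps of both signs. So its support is unbounded in both directions [18, Theorem 24.7]. The portmanteau theorem now gives (10).

**Step 2: blocks of two sticks.** With independent uniforms $U_k'$, put
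$$y_k=\min\{L_{2k-2},L_{2k-1}/U_k'\},\qquad h_k=y_k-L_{2k}\ge\ell_{2k}.$$
Given the even-indexed $L$'s, the variables $L_{2k-1}$ are independent, with densities proportional to $1/x$ on $(L_{2k},L_{2k-2})$. Given also the $y_k$, they are therefore independent and uniform on $(L_{2k},y_k)$.

We may thus replace $L_{2k-1}$ by $y_k-h_kV_k$, where the $V_k=\sum_{i\ge1}d_{k,i}2^{-i}$ are fresh uniforms with binary digits $d_{k,i}$. The new lengths
$$\ell'_{2k-1}=L_{2k-2}-y_k+h_kV_k,\qquad\ell'_{2k}=h_k(1-V_k)$$
again form a uniform stick-breaking process.

Apply Lemma 10 with $t_{k,0}=L_{2k-2}-y_k$ and $t_{k,i}=2^{-i}h_k$ for $i\ge1$. Define
$$\xi_{2k-1}=\zeta_{k,0}+\sum_{i\ge1}d_{k,i}\zeta_{k,i},\qquad\xi_{2k}=\sum_{i\ge1}(1-d_{k,i})\zeta_{k,i}.$$
These series converge absolutely by (8). Given all the lengths and digits, the $\xi_j$ are independent with the laws of $X_{\ell'_j}$. So (2) holds for $(\ell'_j,\xi_j)$.

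We have $t_{k,i}\ge2^{-i}\ell_{2k}$ for $i\ge1$. When $t_{k,0}$ is nonzero, it is $L_{2k-2}$ times an independent uniform. Thus the logarithms of the nonzero lengths have norm $O(k+i)$ in every $L^v$.

**Step 3: a good block.** Write $\zeta_{k,i}=R_{k,i}+w_{k,i}U_{k,i}$, and put $\varepsilon_k=e^{-k^2}$. For $i=1,2$, divide $[R_{k,i},R_{k,i}+w_{k,i}]$ into $\lceil w_{k,i}/\varepsilon_k\rceil$ equal parts, and replace it by one part chosen at random. This preserves the law of $\zeta_{k,i}$ and the tameness of $\log^+(1/w_{k,i})$. It also ensures that $w_{k,i}\le\varepsilon_k$.

Let $I_k$ be the least $N\ge N_0$ with $B(N)\le\varepsilon_k$, so that $I_k\le N_0+Ck^4$. Call block $k$ *good* if $d_{k,1}=1$, $d_{k,2}=0$, and
$$\zeta_{k,0}+R_{k,1}+\sum_{i=3}^{I_k}d_{k,i}\zeta_{k,i}>2\varepsilon_k,\qquad R_{k,2}+\sum_{i=3}^{I_k}(1-d_{k,i})\zeta_{k,i}<-2\varepsilon_k.$$
This finite test does not use $U_{k,1}$, $U_{k,2}$, or the digits after $I_k$. When $d_{k,1}=1$ and $d_{k,2}=0$, its two left-hand sides are within $2\varepsilon_k$ of $\xi_{2k-1}$ and $\xi_{2k}$. So in a good block $\xi_{2k-1}>0>\xi_{2k}$, whatever the unused variables are.

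Block $k$ is good on the event
$$H_k=\{V_k\in[\tfrac12,\tfrac34),\ \xi_{2k-1}>4\varepsilon_k,\ \xi_{2k}<-4\varepsilon_k\}.$$
Given the array $(t_{k,i})$, these events are independent. By (10), $H_k$ has conditional probability at least $c_2^2/4$, provided that
$$L_{2k-2}\le t_0\quad\text{and}\quad(h_k/4)^{1/\alpha}\ge4\varepsilon_k.$$
Since $EL_{2k-2}=4^{1-k}$ and $Eh_k^{-1/2}\le4^k$, this proviso fails with probability at most $C4^{-k}$.

Let $k^*$ be the first good block. Considering blocks $m+1,\dots,2m$ gives
$$P(k^*>2m)\le(1-c_2^2/4)^m+C4^{-m}.$$
So $k^*$ is tame.

**Step 4: three roundings.** Write $k=k^*$, and put
$$U_0=\sum_{i\ge1}d_{k,I_k+i}2^{-i},\qquad w_0=h_k2^{-I_k}.$$
The search has not used $U_0$, $U_{k,1}$ or $U_{k,2}$. Conditionally on $k$, $I_k$ and all the other underlying variables, these three are independent uniforms. The signs in block $k$ are fixed, so (2) takes the form
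$$\tau=Y_0+w_0U_0,\qquad\bar X_1=Y_1+w_{k,1}U_{k,1},\qquad X_1-\bar X_1=Y_2+w_{k,2}U_{k,2}.$$
Here $Y_0$ involves none of the three uniforms, while $Y_1$ and $Y_2$ involve only $U_0$.

Realise $U_0$, then $U_{k,1}$, then $U_{k,2}$ as in Lemma 7. Each is uniform given everything before it, so the joint law of all the variables is unchanged. It remains to supply certified samplers for $Y_0,Y_1,Y_2$.

- *For $Y_0$.* In every other block we draw the uniforms on demand, so its two lengths are known exactly. Its two heights are nonzero almost surely. Their signs are found by truncating their series and using (8). The blocks beyond $N$ have total length $L_{2N}\le B(N)$. This gives a certified sampler for $Y_0$, and hence the exact value of $\tau$.
- *For the digits of $U_0$.* We have $U_0=(\tau-Y_0)/w_0$. Its first $m$ digits are determined once $Y_0$ is known within $w_02^{-m-2}\operatorname{dist}(2^mU_0,\mathbb Z)$.
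- *For $Y_1$ and $Y_2$.* For $N\ge\max\{k,I_k\}$, discard the increments with an index above $N$. Since $x\mapsto x^\pm$ is 1-Lipschitz, the error is at most $B(N)$. The truncated sums need at most $N$ digits of $U_0$.

Thus all three coordinates are computed exactly.

**Step 5: cost.** We apply Lemma 5 repeatedly.

1. The variables $k^*$ and $I_{k^*}$ are tame. So are the logarithms of the reciprocals of the three widths, and of the three distances to $\mathbb Z$ in Lemma 7.
2. By (8), the truncation level $N_1$ needed to round $Y_1$ and $Y_2$ is therefore tame.
3. It suffices to know $Y_0$ within $w_02^{-N_1-2}\min_{0\le m\le N_1}\operatorname{dist}(2^mU_0,\mathbb Z)$. For each fixed $m$, the distance is uniform on $(0,\frac12)$. So the logarithm of the reciprocal of this tolerance is tame, and signs are needed only in a tame number $N_2$ of blocks.
4. These signs are determined at any level $N_3\ge N_0$ with $2B(N_3)<\min_{j\le2N_2}|\xi_j|$. The sequence $\log^+(1/|\xi_j|)$ is tame, so the least such $N_3$ is tame.

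The algorithm therefore uses only increments whose indices are bounded by a tame integer. Its bookkeeping is polynomial in that integer. By Lemmas 5 and 10, its expected cost is finite. ∎

## 7. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Apply Lemma 10 with $t_{k,0}=\ell_k$, all other lengths zero, and the samplers of Proposition 9(1). Let $N\ge N_0$ be least with $B(N)\le\epsilon/2$. Then $N\le N_0+C\log^2(2/\epsilon)$.

Approximate each $\xi_k$, $k\le N$, within $\epsilon/(4k^2)$. This gives the first two coordinates of (2) within $\epsilon$. By (3), the cost for stick $k$ has $L^{4/3}$ norm at most $Ck^4\epsilon^{-p}$. The expected total cost is therefore at most
$$C\epsilon^{-p}\sum_kk^4P(N\ge k)^{1/4}\le C\epsilon^{-p}\log^{10}(2/\epsilon).$$
Since $p\in(\theta,1)$ is arbitrary, the first claim follows.

To find $\tau$ within $\epsilon$, determine the sign of every $\xi_k$ with $k\le N$ and $\ell_k>\epsilon/(4k^2)$. The other sticks have total length below $\epsilon$.

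Write $Ee^{iuX_t}=e^{-t\Psi(u)}$. Under (O),
$$\operatorname{Re}\Psi(u)\ge\tfrac13u^2\bar\sigma^2_{1/|u|}\ge\tfrac{c'}3|u|^\delta\qquad(|u|\ge1).\tag{11}$$
By Fourier inversion, $X_t$ has a density bounded by $Ct^{-1/\delta}$. Hence $E|X_t|^{-v}\le C_vt^{-v/\delta}$ for $0<v<1$.

Tolerance $|X_t|/3$ determines the sign of $X_t$. By (3) and Hölder's inequality, this has expected cost at most $Cn^2t^{-p(1/\delta-1/q)}$. Note that $\theta(1/\delta-1/q)=\theta'$. So for any $p'>\theta'$, we can choose $p$ to make this cost at most $Ct^{-p'}$.

Finally, $P(\ell_k>x)\le x^{-\eta}(1+\eta)^{-k}$. The expected cost of all the signs is thus at most
$$C\sum_k(k^2/\epsilon)^{p'+\eta}(1+\eta)^{-k}=O(\epsilon^{-p'-\eta}).$$
Since $p'>\theta'$ and $\eta>0$ are arbitrary, the second claim follows. ∎

**Proof of Theorem 3.** For part 1, average independent samples from Theorem 1.

For part 2, let $\chi_m$ be the answer from Theorem 2 at tolerance $2^{-m}$. Its expected cost is $O(2^{pm})$ for any $p>\Theta$. Draw an independent level $A\ge1$ with $P(A=m)=\pi_m\propto2^{-um}$, and put
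$$\Xi=f(\chi_0)+\frac{f(\chi_A)-f(\chi_{A-1})}{\pi_A}.$$
Then $E\Xi^2\le C+C\sum_m2^{(u-\rho)m}$, and the expected cost is at most $C\sum_m2^{(p-u)m}$.

If $\rho>\Theta$, choose $\Theta<p<u<\rho$. Both sums converge, and $E\Xi=Ef(\chi)$ by telescoping. Average $O(\epsilon^{-2})$ copies of $\Xi$.

Otherwise, take $u=\rho$ and restrict $A$ to $m\le m_0$, where $2^{-m_0(\rho\wedge1)}$ is a small multiple of $\epsilon$. The bias is at most $\epsilon/2$, the variance is $O(m_0)$, and the cost per copy is $O(2^{(p-\rho)m_0})$. Averaging gives the stated bound.

For part 3, put $\kappa=\epsilon^2$. By [1, Theorem 3], the $L^2$-Wasserstein distance between $(X_1,\bar X_1)$ and its Gaussian approximation is $O(\kappa\log(1/\kappa))$. Replacing $X$ by $X^{(\kappa)}$ thus introduces a bias of $o(\epsilon)$, and keeps the second moment of the payoff bounded.

Every Lévy measure satisfies $\bar\nu(r)\le cr^{-2}$ on $(0,1]$, for some $c\ge1$. So $X^{(\kappa)}$ satisfies (Q) for each $q<2$, with constant $c\kappa^{q-2}$.

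Use $N=\lceil2\log_2(1/\kappa)\rceil$ sticks. The remaining interval, of length $L_N$, has $O(1)$ jumps on average. Its increment and supremum are sampled exactly at bounded expected cost, as in [1, Algorithm 2].

On each of the $N$ sticks, sample the Gaussian part and the jumps of modulus at least 1 directly. Apply Proposition 8 to the other jumps, with $n=1$ and scale $a=(c\kappa^{q-2})^{1/q}$. This gives a certified sampler with expected cost at most $CN(Na/h)^p$ to tolerance $h$, for some $p<1$.

The estimator $\Xi$ with $u=1$ then has bounded variance and expected cost $O(N^2a)$. Since $a=O(\epsilon^{-2(2-q)/q})$, taking $q$ close to 2 finishes the proof. ∎

## 8. Proof of Theorem 4

The coupling of [1] uses the same sticks in (2) for $X$ and $X^{(\kappa)}$, and couples their increments by quantiles. Since $E\sum_kg(\ell_k)=\int_0^1g(t)\,dt/t$ for $g\ge0$, the time error and the spatial error are at most, respectively,
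$$\int_0^1|P(X_t>0)-P(X_t^{(\kappa)}>0)|\,dt\qquad\text{and}\qquad\int_0^1\mathcal W_1(X_t,X_t^{(\kappa)})\,\frac{dt}t,\tag{12}$$
where $\mathcal W_1$ is the Wasserstein distance.

**Time error.** The exponent $\Psi_\kappa$ of $X^{(\kappa)}$ satisfies $\operatorname{Re}\Psi_\kappa\ge\operatorname{Re}\Psi$ and $|\Psi-\Psi_\kappa|\le\kappa\bar\sigma_\kappa^2|u|^3$. Hence
$$|e^{-t\Psi(u)}-e^{-t\Psi_\kappa(u)}|\le\min\{2,t\kappa\bar\sigma_\kappa^2|u|^3\}\,e^{-t\operatorname{Re}\Psi(u)}.$$
By Fourier inversion, the first integrand in (12) is at most the integral of this bound against $du/(\pi u)$ over $(0,\infty)$. Integrate in $t$ first, split at $u=1$ and $u=1/\kappa$, and use (11). This gives
$$E|\tau-\tau^{(\kappa)}|\le C\kappa\bar\sigma_\kappa^2\Big(1+\int_\kappa^1\bar\sigma_r^{-4}\,dr\Big)+C\kappa^\delta.$$
For $r\ge\kappa$ we have $\bar\sigma_\kappa^2\bar\sigma_r^{-4}\le Cr^{\delta-2}$, which gives the first rate. If $q=\delta$, then $\bar\sigma_r^2\asymp r^{2-\delta}$, which gives the second.

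**Spatial error.** Let $q=\delta$. For $t\le\kappa^\delta$, couple the small jumps and their Gaussian replacement independently. This gives $\mathcal W_1\le\sqrt{2t}\,\bar\sigma_\kappa$, so this range contributes $O(\kappa)$ to (12).

For $t>\kappa^\delta$, put $r=t^{1/\delta}$ and $h=\kappa/r$. Remove from both variables the common independent summand formed by the drift and the jumps of modulus at least $r$. This does not decrease $\mathcal W_1$. After division by $r$, we have two centred variables of bounded variance. Their exponents $\psi,\tilde\psi$ satisfy
$$|\psi'|+|\tilde\psi'|\le C|u|,\qquad|\psi-\tilde\psi|\le Ch^{3-\delta}|u|^3,\qquad|\psi'-\tilde\psi'|\le Ch^{3-\delta}u^2.$$
Both real parts are at least $c'|u|^\delta/3$ for $|u|\ge1$.

Let $g$ be the difference of their distribution functions. Up to sign, its Fourier transform is $\hat g=(e^{-\psi}-e^{-\tilde\psi})/(iu)$. Thus
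$$|\hat g(u)|+|\hat g'(u)|\le Ch^{3-\delta}(1+|u|)^3e^{-c'|u|^\delta/3}.$$
Cauchy–Schwarz and Plancherel give $\|g\|_1\le C(\|\hat g\|_2+\|\hat g'\|_2)\le Ch^{3-\delta}$. Therefore
$$\mathcal W_1(X_t,X_t^{(\kappa)})\le Crh^{3-\delta}=C\kappa^{3-\delta}t^{1-2/\delta}.$$
Its integral against $dt/t$ over $(\kappa^\delta,1)$ is $O(\kappa)$.

**Optimality.** Let $X$ be symmetric $\delta$-stable with $\delta\in(1,2)$. By (2) and the Fourier formula for the first absolute moment,
$$E\bar X_1^{(\kappa)}-E\bar X_1=\frac1\pi\int_0^1\!\!\int_0^\infty\big(e^{-t\Psi(u)}-e^{-t\Psi_\kappa(u)}\big)\frac{du}{u^2}\,\frac{dt}t.$$
The difference of exponentials is positive. By scaling, it is bounded below by a positive constant for $t\in[\kappa^\delta/2,\kappa^\delta]$ and $u\in[1/\kappa,2/\kappa]$. So the two means differ by at least a constant times $\kappa$. This bounds the error of every coupling from below. ∎
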